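\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spn}{span}

\title[Constant-Curvature Two-Spheres in $G(2,n)$]
{Classification of Non-Holomorphic Constant-Curvature Minimal Two-Spheres
in Complex Grassmannians of Two-Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n$, we classify the conformal minimal immersions of constant
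Gaussian curvature from the two-sphere into the complex Grassmannian
$G(2,n)$ that are neither holomorphic nor antiholomorphic. Nothing is
assumed about isotropy order, ramification, homogeneity, or real and
quaternionic structures. The immersions form four explicit families
built from Veronese sequences, and an irreducible one is either a sum
of two Veronese lines or an orbit of $SU(2)$. We deduce the least
curvature of a constant-curvature minimal sphere in $G(2,n)$ and all
non-holomorphic curvature values in $G(2,5)$. We also show that
holomorphic spheres in $G(2,n)$ are flexible for large $n$, and that
irreducible rigidity fails in every rank $k\geq3$. The proof unfolds
the harmonic sequence into a strongly isotropic one and bounds the
poles of its connection by means of solutions of a Laplace equation
with a parameter.
\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi:\Sp\to G(2,n)$ be a conformal minimal immersion of constant
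Gaussian curvature $K$ into the Grassmannian of complex two-planes in
$\C^n$. Each of its second fundamental forms $A'$ and $A''$ has generic
rank $0$, $1$, or $2$. We call $\varphi$ \emph{$\pm$holomorphic} if one
of these ranks is zero, \emph{irreducible} if both are two, and
\emph{reducible} otherwise. We determine every such immersion that is
not $\pm$holomorphic. The real Grassmannians of two-planes, which are
covered by the complex hyperquadrics, and the quaternionic projective
spaces are totally geodesic in the spaces $G(2,n)$. They therefore
appear as special cases.

\medskip\noindent\textbf{Relation with earlier work.}
In complex projective space the constant-curvature minimal spheres are
the members of the Veronese sequences \cite{BO,BJRW}. Chi and Zheng
\cite{CZ} found that this rigidity fails in $G(2,4)$, and Li and Yu
\cite{LY} treated that space. Jiao and Xu \cite{JX} obtained partial
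results on non-$\pm$holomorphic spheres in $G(2,5)$. For general $n$,
Peng and Xu \cite{PX} classified the homogeneous minimal spheres, and
Delisle, Hussin, and Zakrzewski \cite{DHZ} computed the curvatures of
sums of Veronese lines. To our knowledge, the non-$\pm$holomorphic
problem was open for every $n\geq5$.

The closest results are those of Jie and Jiao, for planes invariant
under an antiunitary map. They treat finite isotropy order in
hyperquadrics \cite{JJ1} and in quaternionic projective spaces
\cite{JJ2}, and the strongly isotropic case of both targets in
\cite{JJ3}. From \cite{JJ1} we take the factorization of Pl\"ucker
norms and the use of the valuation along $1+zw=0$. Polynomiality of the
projection, followed by constancy of invariants and reconstruction of
an $SU(2)$-action, is the plan of the quaternionic part of \cite{JJ3}.
Those proofs use the symmetric or alternating form on $\C^n$, and no
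such form is available here. The new steps are
Proposition~\ref{prop:unfold}, which removes the isotropy order from the
problem, Proposition~\ref{prop:poles}, which bounds the poles, and the
solution of the reducible case. The description of embeddings by Gram
data goes back to do Carmo and Wallach \cite{dCW}; see Nagatomo \cite{N}
and Chi, Xie, and Xu \cite{CXX} for Grassmannian targets.

\medskip\noindent\textbf{The mechanism.}
There are three steps.
\begin{enumerate}
\item The external direct sum of all Gauss bundles carries a flat
unitary connection. Hence $\varphi$ is a linear image of a strongly
isotropic map $\psi$ with the same metric. Constant curvature makes the
projection onto $\psi$ a polynomial in $z$, $\bar z$, and
$(1+z\bar z)^{-1}$.
\item Since the Gauss sequence terminates, a second-order system on
$\psi$ has solutions that are polynomial in a free parameter. We give
this parameter a suitable size with respect to the valuation along
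$1+zw=0$. For irreducible maps of rank two, this shows that the
connection and the second fundamental forms have no invariant poles.
Their invariants are then constant, and $\psi$ is homogeneous.
\item In the reducible case one side of the Gauss sequence is Veronese.
An exact computation of a pole order determines the remaining line.
Representation theory then gives the linear maps that carry $\psi$ back
to $\varphi$.
\end{enumerate}

Put $\delta=1+z\bar z$. Let $V_0^{(m)},\dots,V_m^{(m)}$ be the monic
Veronese vectors in the irreducible $SU(2)$-module $\cH_m=\C^{m+1}$, and
set
\[
 r(m,i)=m+2i(m-i),\qquad \lambda(m,i)=(i+1)(m-i).
\]
We write $[v]$ for the line spanned by $v$. The symbol $\Hom_{\leq s}$
denotes the sum of the irreducible summands of highest weight at most
$s$ in $\Hom(\cH_m,\cH_{m'})$; it is zero if $s<|m-m'|$. Curvature
refers to the metric $\frac12\tr(d\pi_\varphi)^2$, where $\pi_\varphi$
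is the orthogonal projection onto $\varphi$.

\begin{theorem}[Classification]\label{thm:main}
Let $\varphi:\Sp\to G(2,n)$ be a conformal minimal immersion of constant
Gaussian curvature $K$ that is not $\pm$holomorphic. After a reversal of
orientation if necessary, there is a spherical affine coordinate $z$ in
which $\varphi$ has one of the forms below. Here $U:\cH_m\to\C^n$ and
$U':\cH_{m'}\to\C^n$ are linear isometric embeddings, and
\[
 f_p=UV_p^{(m)},\qquad g_p=U'V_p^{(m')},\qquad \mu=m-2i,\qquad\mu'=m'-2j.
\]
\begin{enumerate}
\item[(I)] \emph{Veronese pairs.} For $0\leq i\leq m$, $0\leq j\leq m'$,
and $U'^*U\in\Hom_{\leq|\mu-\mu'|-4}$,
\[
 \varphi=[f_i]\oplus[g_j],\qquad 4/K=r(m,i)+r(m',j).
\]
\item[(II)] \emph{Coupled pairs.} For $0\leq i<m$, $0\leq j<m'$,
$\mu=\mu'$, $m\neq m'$, $U'^*U=0$, and $t>0$,
\begin{gather*}
 \varphi=\bigl(\spn(f_i,g_j)\ominus[f_i+tg_j]\bigr)\oplus[f_{i+1}+tg_{j+1}],\\
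 4/K=r(m,i+1)+r(m',j).
\end{gather*}
\item[(III)] \emph{Frenet pairs.} For $1\leq i<m$,
\[
 \varphi=[f_i]\oplus[f_{i+1}],\qquad 4/K=\lambda(m,i-1)+\lambda(m,i+1).
\]
\item[(IV)] \emph{Polynomial extensions.} For $1\leq i\leq m/2-1$ and an
integer $d\geq0$,
\[
 \varphi=[f_i]\oplus[h+v],\qquad 4/K=r(m,i)+d.
\]
Here $h\neq0$ is the orthogonal projection onto
$\spn(f_{i+1},\dots,f_m)$ of a vector
$\sum_{i<l\leq m/2}c_l(z)\,\partial^lf_0$ with $c_l\in\C[z]$, and
$v\in\C^n[z]$ satisfies
\[
 v\perp f_{i-1},\qquad \norm h^2+\norm v^2=\delta^d.
\]
\end{enumerate}
Every irreducible $\varphi$ is of type {\rm(I)} or {\rm(II)}.
Conversely, every nonconstant map in this list is a conformal minimal
immersion with the stated constant curvature.
\end{theorem}

The maps of type (II) are homogeneous, so they are covered by \cite{PX};
what is new is that the list is exhaustive.

\begin{corollary}[Irreducible rigidity]\label{cor:irr}
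If $\varphi$ is irreducible, then its harmonic sequence is totally
unramified, and each nonconstant Gauss bundle is an immersion of constant
curvature. If $\varphi$ is moreover strongly isotropic, it is
homogeneous. Otherwise it is a Veronese pair.
\end{corollary}

\begin{corollary}[Least curvature]\label{cor:least}
Let $n\geq4$. Every conformal minimal immersion $\Sp\to G(2,n)$ of
constant curvature, $\pm$holomorphic or not, satisfies
\[
 K\geq\frac4{n^2-5}\quad(n\text{ odd}),\qquad
 K\geq\frac4{n^2-6}\quad(n\text{ even}).
\]
Equality holds exactly for $[f_{i-1}]\oplus[f_{i+1}]$ with $m=n-1$ and
$|m-2i|\leq1$.
\end{corollary}

These are the values found in \cite{DHZ} to be smallest among sums of two
lines of a single Veronese sequence.

\begin{corollary}[Curvatures in $G(2,5)$]\label{cor:five}
The values of $4/K$ for non-$\pm$holomorphic constant-curvature minimal
spheres in $G(2,5)$ are exactly
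\[
 2,\ 3,\ 4,\ 5,\ 6,\ 7,\ 8,\ 10,\ 14,\ 16,\ 20.
\]
\end{corollary}

We do not classify the $\pm$holomorphic spheres.
Proposition~\ref{prop:flex} shows that, as $n$ varies, their Gram
matrices approximate an arbitrary map from $\Sp$ to hyperbolic
three-space. The restriction to rank two is also essential:
Corollary~\ref{cor:irr} fails in every rank $k\geq3$ by
Proposition~\ref{prop:rank3}. The four families overlap in degenerate
cases, and we do not enumerate their congruence classes for each fixed
$n$.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:prelim} collects the standard facts.
Section~\ref{sec:unfold} unfolds the harmonic sequence, and
Section~\ref{sec:poles} proves the pole estimate. Sections~\ref{sec:irr}
and~\ref{sec:red} determine the unfolded map in the irreducible and
reducible cases. Section~\ref{sec:gram} finds the Gram data and proves
the theorem and its corollaries. Section~\ref{sec:limits} contains the
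examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Harmonic sequences in $G(k,n)$}
The Hermitian product $\langle\cdot,\cdot\rangle$ is linear in its first
argument, and $\partial=\partial_z$, $\bar\partial=\partial_{\bar z}$.
We identify a map $\varphi:\Sp\to G(k,n)$ with a subbundle of the trivial
bundle. For a section $s$ of $\varphi$, the decompositions
\[
 \partial s=\nabla_zs+A's,\qquad\bar\partial s=\nabla_{\bar z}s+A''s
\]
along $\varphi\oplus\varphi^\perp$ define its connection and its second
fundamental forms. A conformal immersion is minimal if and only if it is
harmonic. A harmonic sphere is weakly conformal, with induced metric
$(\norm{A'}^2+\norm{A''}^2)|dz|^2$. A conformal metric of constant
curvature $K$ on $\Sp$ equals $(4/K)\delta^{-2}|dz|^2$ in a suitable
affine coordinate, which we call spherical.

\begin{lemma}[Harmonic sequences \cite{BW,EW,W}]\label{lem:seq}\
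\begin{enumerate}
\item The map $\varphi$ is harmonic if and only if
$\bar\partial(A's)-A'\nabla_{\bar z}s\in\varphi$ for all local sections
$s$. An equivalent condition is
$\partial(A''s)-A''\nabla_zs\in\varphi$.
\item Let $\varphi_0=\varphi$ be harmonic. For $\alpha>0$, let
$\varphi_\alpha$ be the saturated image of $A'$ on $\varphi_{\alpha-1}$,
and $\varphi_{-\alpha}$ that of $A''$ on $\varphi_{1-\alpha}$. These
Gauss bundles are harmonic, only finitely many are nonzero, and for all
$\alpha\in\mathbb Z$,
\[
 A'\varphi_\alpha\subset\varphi_{\alpha+1},\qquad
 A''\varphi_\alpha\subset\varphi_{\alpha-1}.
\]
\item If $E_{-1}\subset E_0$ are holomorphic subbundles with
$\partial E_{-1}\subset E_0$, then $E_0\ominus E_{-1}$ is harmonic.
\end{enumerate}
\end{lemma}

The map is \emph{strongly isotropic} if its Gauss bundles are mutually
orthogonal. It is \emph{totally unramified} if $A'$ and $A''$ have
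constant rank on each of them.

A holomorphic subbundle $E$ has a frame over $\C$ whose entries are
polynomials in $z$. Let $\tau_E$ be the Gram determinant of such a frame;
it is determined up to a positive constant. Then
$\partial\bar\partial\log\tau_E=\norm{A'_E}^2$. In
Lemma~\ref{lem:seq}(3), the forms of $E_0\ominus E_{-1}$ are $A'_{E_0}$
and $-(A'_{E_{-1}})^*$, so its metric is
\begin{equation}\label{eq:metric}
 \partial\bar\partial\log(\tau_{E_{-1}}\tau_{E_0})\,|dz|^2.
\end{equation}

\subsection{Veronese sequences and weights}
The vectors $V_p=V_p^{(m)}$ arise from the derivatives of
$V_0=\bigl(\binom mp^{1/2}z^p\bigr)_{p=0}^m$ by Gram--Schmidt
orthogonalization, without normalization. We set $V_p=0$ outside
$0\leq p\leq m$. They satisfy \cite{BJRW}
\begin{equation}\label{eq:veronese}
\begin{gathered}
 \partial V_p=V_{p+1}+(m-2p)\frac{\bar z}\delta V_p,\qquad
 \bar\partial V_p=-\frac{\lambda(m,p-1)}{\delta^2}V_{p-1},\\
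 \norm{V_p}^2=\frac{m!\,p!}{(m-p)!}\,\delta^{m-2p}.
\end{gathered}
\end{equation}
The osculating bundle $F_p=\spn(V_0,\dots,V_p)$ has
$\tau_{F_p}=C\delta^{\lambda(m,p)}$, and
$r(m,p)=\lambda(m,p-1)+\lambda(m,p)$.

An $SU(2)$-equivariant line bundle of degree $-\nu$ is said to have
weight $\nu$. This is the weight of the stabilizer of a point on the
fibre. Thus $[V_p^{(m)}]$ has weight $m-2p$, and $T^{1,0}\Sp$ has weight
$-2$. In an orthogonal sum of modules $\cH_m$, let $W_\nu$ be the bundle
spanned by the Veronese vectors of weight $\nu$. Every equivariant
subbundle is the sum of its intersections with the $W_\nu$. The
equivariant lines in $W_\nu$ are those spanned by constant linear
combinations of these vectors.

\begin{lemma}[Vanishing of one weight]\label{lem:weight}
Let $R\in\Hom(\cH_m,\cH_{m'})$ and $\omega\equiv m+m'\pmod2$. The
functions $\langle RV_p^{(m)},V_q^{(m')}\rangle$ with
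$(m'-2q)-(m-2p)=\omega$ all vanish identically if and only if
$R\in\Hom_{\leq|\omega|-2}$.
\end{lemma}

\begin{proof}
The condition says that no $SU(2)$-translate of $R$ has a component of
weight $\omega$. Since $\Hom(\cH_m,\cH_{m'})$ is multiplicity-free, the
translates span the sum of those summands $\cH_s$ in which $R$ has a
nonzero component. Such a summand contains the weight $\omega$ exactly
when $s\geq|\omega|$.
\end{proof}

\subsection{Round bundles}
We call a holomorphic subbundle $E$ \emph{round} if $\tau_E$ is a
constant times a power of $\delta$. Put
$\mathcal A=\C[z,\bar z,\delta^{-1}]$. On replacing $\bar z$ by an
independent variable $w$, we obtain the irreducible polynomial
$\delta=1+zw$. The order of a rational function along $\delta=0$ is
denoted by $\ord$. Parts (1) and (2) below are familiar from
\cite{BJRW,JJ1,JJ3}.

\begin{lemma}[Round bundles]\label{lem:round}\
\begin{enumerate}
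\item If $\partial\bar\partial\log(\tau_E\tau_{E'})$ is a constant times
$\delta^{-2}$, then $E$ and $E'$ are round.
\item A polynomial vector of squared norm $\delta^d$ equals $UV_0^{(d)}$
with $U$ isometric. If a holomorphic curve spans $\mathbb{CP}^m$ and one
of its osculating bundles $F_p$, $0\leq p<m$, is round, then the curve
is $[UV_0^{(m)}]$.
\item If $E$ is round, the entries of $\pi_E$ lie in $\mathcal A$.
\item A nonzero $u\in\mathcal A$ that is bounded on $\C$ has
$\ord u\leq0$, with equality only if $u$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a suitable constant $c$, the function
$\log(\tau_E\tau_{E'}\delta^{-c})$ is harmonic on $\C$ and has at most
logarithmic growth. It is therefore constant, and $c$ is an integer.
Now apply unique factorization in $\C[z,w]$.

(2) The first assertion follows by comparing coefficients. For a
polynomial lift $f$ of the curve, put
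$\sigma_p=\norm{f\wedge\dots\wedge\partial^pf}^2$. This is $\tau_{F_p}$
times the squared modulus of a polynomial in $z$, and
\[
 \sigma_{p-1}\sigma_{p+1}=\sigma_p^2\,\partial\bar\partial\log\sigma_p .
\]
If $F_p$ is round and $p\geq1$, the irreducible factors of the right side
are $\delta$ and polynomials in one variable. Since $\tau_{F_{p-1}}$ is
positive on $w=\bar z$, it has no factor of the latter kind. So
$F_{p-1}$ is round. We descend to $F_0$ and use the first assertion.

(3) For a polynomial frame $Z$ we have $\pi_E=Z(Z^*Z)^{-1}Z^*$ and
$\det Z^*Z=\tau_E$.

(4) If $\ord u\geq0$, then $u$ is a bounded polynomial in $z$ and
$\bar z$.
\end{proof}

\section{Unfolding the Harmonic Sequence}\label{sec:unfold}

The results of this section hold in every rank.

\begin{proposition}[Unfolding]\label{prop:unfold}
Let $\varphi:\Sp\to G(k,n)$ be harmonic. There are a harmonic map
$\psi:\Sp\to G(k,N)$ and a constant linear map $T:\C^N\to\C^n$ with the
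following properties. The space $\C^N$ is the orthogonal sum of the
Gauss bundles $\psi_\alpha$. The map $T$ carries each $\psi_\alpha$
isometrically onto $\varphi_\alpha$ and intertwines $\nabla$, $A'$,
and $A''$.
\end{proposition}

\begin{proof}
On the external orthogonal sum $\bigoplus_\alpha\varphi_\alpha$, define
\[
 \widetilde\nabla_z=\nabla_z+A',\qquad
 \widetilde\nabla_{\bar z}=\nabla_{\bar z}+A''.
\]
This makes sense by Lemma~\ref{lem:seq}(2). Consecutive Gauss bundles
are orthogonal in $\C^n$, so $A''|_{\varphi_{\alpha+1}}$ is the negative
adjoint of $A'|_{\varphi_\alpha}$. Hence $\widetilde\nabla$ is unitary.
The summation map $T$ to the trivial bundle $\C^n$ is parallel by
construction.

On a section of $\varphi_\alpha$, the curvature of $\widetilde\nabla$ has
components in $\varphi_{\alpha+1}$, $\varphi_{\alpha-1}$, and
$\varphi_\alpha$. The first two are $[A',\nabla_{\bar z}]$ and
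$[\nabla_z,A'']$, which vanish by Lemma~\ref{lem:seq}(1). The third is
annihilated by $T$, because the trivial connection is flat. As $T$ is
injective on $\varphi_\alpha$, it vanishes too.

Since $\Sp$ is simply connected, parallel sections identify the sum with
a trivial Hermitian bundle $\C^N$, and $T$ becomes constant. The
summands become subbundles $\psi_\alpha$ with the same $\nabla$, $A'$,
$A''$. They are harmonic by Lemma~\ref{lem:seq}(1), and they are the
Gauss bundles of $\psi=\psi_0$.
\end{proof}

We call $\psi$ the \emph{unfolding} of $\varphi$. The two maps induce the
same metric. The bundles
$E_\alpha=\bigoplus_{\alpha'\leq\alpha}\psi_{\alpha'}$ are holomorphic,
with $\partial E_\alpha\subset E_{\alpha+1}$ and $\psi=E_0\ominus E_{-1}$.
Formula \eqref{eq:metric} and Lemma~\ref{lem:round} give the following.

\begin{corollary}[Rounding]\label{cor:round}
If $\varphi$ is an immersion of constant curvature and $z$ is spherical,
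then $E_{-1}$ and $E_0$ are round, and $\pi_\psi$ has entries in
$\mathcal A$.
\end{corollary}

For a linear map $T$, put
$B(u,u')=\langle Tu,Tu'\rangle-\langle u,u'\rangle$. In
Proposition~\ref{prop:unfold} this form satisfies
\begin{equation}\label{eq:B}
 B(\psi_\alpha,\psi_{\alpha'})=0\qquad\text{for }|\alpha-\alpha'|\leq1.
\end{equation}
Part of this condition is already sufficient.

\begin{lemma}[Folding]\label{lem:fold}
Let $\psi:\Sp\to G(k,N)$ be harmonic and let $T:\C^N\to\C^n$ be linear,
with $B(\psi,\psi_\alpha)=0$ for $\alpha=-1,0,1$. Then $T\psi$ is
harmonic and induces the same metric as $\psi$.
\end{lemma}

\begin{proof}
The map $T$ is isometric on $\psi$ and sends $\psi_{\pm1}$ into
$(T\psi)^\perp$. It therefore intertwines $\nabla$, $A'$, $A''$ on
$\psi$ and preserves the conditions of Lemma~\ref{lem:seq}(1). The two
sections of $\psi$ occurring there are $-A'^*A's$ and $-A''^*A''s$. So
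these endomorphisms are preserved, and hence so is the metric.
\end{proof}

\section{Pole Estimates along the Round Divisor}\label{sec:poles}

Let $\psi$ be the unfolding of a harmonic sphere. We work over the field
\[
 \F=\C(z,w)(\sqrt\delta),\qquad \delta=1+zw,\qquad\bar\partial=\partial_w.
\]
Throughout this section $|u|=e^{-\ord u}$ is the non-archimedean absolute
value on $\F$. In particular $|z|=|w|=1$. We say that $u$ is
\emph{integral} if $|u|\leq1$. For a matrix, $|\cdot|$ is the maximum
over its entries. An additive operator $X$ is a \emph{contraction} if
$|Xu|\leq|u|$ for all $u$. The operators $\delta\partial$ and
$\delta\bar\partial$ are contractions.

\subsection{The Laplace equations}
The projections onto the $\psi_\alpha$ are rational in $z$ and $\bar z$.
After the substitution $\bar z=w$, they define a decomposition
$\F^N=\bigoplus M_\alpha$ on which $\partial=\nabla_z+A'$ and
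$\bar\partial=\nabla_w+A''$. Commutation of $\partial$ and
$\bar\partial$ gives
\begin{equation}\label{eq:flat}
\begin{gathered}
 [\nabla_w,A']=0=[\nabla_z,A''],\\
 \mathcal L:=\nabla_w\nabla_z-A'A''=\nabla_z\nabla_w-A''A'.
\end{gathered}
\end{equation}
On $M_0$ we put
\[
 D=\delta\nabla_z,\qquad\bar D=\delta\nabla_w,\qquad
 P=-\delta^2A'A'',\qquad Q=-\delta^2A''A'.
\]
For $w=\bar z$, the endomorphisms $P$ and $Q$ of $\psi$ are Hermitian and
smooth on all of $\Sp$. Their generic ranks are the ranks of
$\psi_{-1}$ and $\psi_1$. Moreover,
\[
 P-Q=\delta^2[\nabla_z,\nabla_w],\qquad
 \delta^2\mathcal L=(\bar D-z)D+P=(D-w)\bar D+Q.
\]

\begin{lemma}[Parallel frames]\label{lem:frames}
Each $M_\alpha$ has a basis annihilated by $\nabla_w$ and a basis
annihilated by $\nabla_z$, both with entries in $\C(z,w)$.
\end{lemma}

\begin{proof}
Let $v(z)$ be a polynomial section of $E_\alpha$, with components
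$v_{\alpha'}\in M_{\alpha'}$. Since $v_{\alpha+1}=0$, the
$M_\alpha$-component of $\bar\partial v=0$ reads $\nabla_wv_\alpha=0$.
These vectors $v_\alpha$ span $M_\alpha$. For $\nabla_z$, use the
antiholomorphic bundle $E_{\alpha-1}^\perp$.
\end{proof}

Let $x$ be an indeterminate, constant for both derivatives. The next
lemma is an instance of Laplace's classical cascade method.

\begin{lemma}[Solutions with a parameter]\label{lem:solutions}
The equation
\begin{equation}\label{E0}
 (\bar D-z)Ds+Ps=0
\end{equation}
has a nonzero solution in $M_0$. Each of the equations
\begin{align}
 (\bar D-z+x\delta)Ds+Ps&=0,\label{E1}\\
 (\bar D-z)(D+x\delta)s+Ps&=0\label{E2}
\end{align}
has a nonzero solution in $M_0[x]$.
\end{lemma}

\begin{proof}
Up to the factor $\delta^2$, the three operators are $\mathcal L$,
$\mathcal L+x\nabla_z$, and $\mathcal L+x\nabla_w$.

Let $\alpha_0\leq0$ be the largest index for which $A''$ is not injective
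on $M_{\alpha_0}$. It exists because the Gauss sequence is finite. In
$\nabla_z$-parallel bases, the matrix of $A''$ is annihilated by
$\partial$, by \eqref{eq:flat}. Hence there is a nonzero
$s\in M_{\alpha_0}$ with $A''s=0$ and $\nabla_zs=0$. It satisfies
$(\mathcal L+x\nabla_z)s=0$.

For $\alpha_0<\alpha\leq0$, the map $A'':M_\alpha\to M_{\alpha-1}$ is
bijective. Given a nonzero solution $s\in M_{\alpha-1}[x]$, define
$s'\in M_\alpha[x]$ by
\[
 A''s'=-(\nabla_w+x)s .
\]
Its degree in $x$ exceeds that of $s$ by one, so $s'\neq0$. We have
\[
 A''\nabla_zs'=-\nabla_z(\nabla_w+x)s=-A''A's,
\]
whence $\nabla_zs'=-A's$. It follows that
\[
 (\nabla_w+x)\nabla_zs'=-A'(\nabla_w+x)s=A'A''s'.
\]
So $s'$ is again a solution, and induction solves \eqref{E1}. The lowest
nonzero coefficient in $x$ of this solution solves \eqref{E0}. The same
argument on the positive side of the sequence solves \eqref{E2}.
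\end{proof}

We call the simultaneous exchange $z\leftrightarrow w$,
$D\leftrightarrow\bar D$, $P\leftrightarrow Q$ the \emph{reflection}. It
preserves \eqref{E0} and interchanges \eqref{E1} and \eqref{E2}.

For any real $\rho>1$ we extend the absolute value to $\F[x]$ by
\[
 \Bigl|\sum_pu_p(x\delta)^p\Bigr|=\max_p|u_p|\rho^p .
\]
The operators $\delta\partial$ and $\delta\bar\partial$ remain
contractions. For every contraction $X$ we have
$|(X+x\delta)u|=\rho|u|$. The freedom to choose $\rho$ is what makes
Lemma~\ref{lem:solutions} effective.

\subsection{Integrality in rank two}
For a basis $e_1,e_2$ of $M_0$, let $\Gamma$ and $\bar\Gamma$ be the
matrices whose columns are the coordinates of $De_p$ and $\bar De_p$.
Then
\begin{equation}\label{eq:curv}
 P-Q=(\delta\partial-w)\bar\Gamma-(\delta\bar\partial-z)\Gamma
 +[\Gamma,\bar\Gamma].
\end{equation}
Replacing $e_2$ by $ce_2$ multiplies the $(1,2)$-entries of
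$\Gamma,\bar\Gamma,P,Q$ by $c$ and divides their $(2,1)$-entries by $c$.
It changes the diagonal entries only by integral terms.

\begin{proposition}[Integrality]\label{prop:poles}
Suppose that $\psi$ has rank two and
\[
 |\tr P|\leq1,\quad|\tr Q|\leq1,\qquad|\det P|\geq1,\quad|\det Q|\geq1.
\]
Then $M_0$ has a basis in which $\Gamma$, $\bar\Gamma$, $P$, and $Q$ are
all integral.
\end{proposition}

\begin{proof}
\emph{1. A triangular frame.}
By Lemma~\ref{lem:frames}, there is a basis over $\C(z,w)$ with
$\nabla_ze_1=0$ and $\nabla_we_2=0$. In it $\Gamma$ is upper triangular,
$\bar\Gamma$ is lower triangular, and $\Gamma_{11}=\bar\Gamma_{22}=0$.
The trace of $\Gamma$ is $\delta\partial u/u$, where $u$ is the
determinant of $(e_1,e_2)$ relative to a $\nabla_z$-parallel basis. So it
is integral, and likewise for $\bar\Gamma$. Thus all diagonal entries
are integral.

Put $a=\Gamma_{12}$ and $b=\bar\Gamma_{21}$. After multiplying $e_2$ by a
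power of $\sqrt\delta$, either $\Gamma$ and $\bar\Gamma$ are integral or
\begin{equation}\label{eq:irregular}
 |a|=|b|=\Lambda>1.
\end{equation}

\smallskip\noindent
\emph{2. Exclusion of \eqref{eq:irregular}.}
Assume \eqref{eq:irregular}. By \eqref{eq:curv},
\begin{equation}\label{eq:PQ}
 P-Q=\begin{pmatrix}ab+O(1)&O(\Lambda)\\O(\Lambda)&-ab+O(1)\end{pmatrix},
\end{equation}
where $O(C)$ denotes an element of absolute value at most $C$. The
reflection, combined with $e_1\leftrightarrow e_2$, preserves this
situation. We may therefore assume $\Pi:=|P|\leq|Q|$. Then
$|Q|\geq\Lambda^2$ by \eqref{eq:PQ}, and $\Pi\geq1$ because
$|\det P|\geq1$.

Write $s=s_1e_1+s_2e_2$. Let $u$ be the first coordinate of $Ds$ in the
case of \eqref{E0} and \eqref{E1}, and of $(D+x\delta)s$ in the case of
\eqref{E2}. Each of the three equations takes the form
\begin{align}
 u&=X_1s_1+as_2,\label{Sa}\\
 0&=Y_1u+P_{11}s_1+P_{12}s_2,\label{Sb}\\
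 0&=Y_2X_2s_2+bu+P_{21}s_1+P_{22}s_2.\label{Sc}
\end{align}
For \eqref{E0}, all $X_p$ and $Y_p$ are contractions. For \eqref{E1}, the
$X_p$ are contractions and the $Y_p$ multiply absolute values by $\rho$.
For \eqref{E2} these roles are exchanged.

\smallskip
(i) \emph{We have $|P_{11}|<\Pi^2$.} Otherwise $\Pi=|P_{11}|=1$. A
solution of \eqref{E0} then satisfies
\[
 \Lambda|s_2|\leq\max(|u|,|s_1|),\quad
 |s_1|\leq\max(|u|,|s_2|),\quad
 \Lambda|u|\leq\max(|s_1|,|s_2|).
\]
These inequalities force $s=0$, contrary to Lemma~\ref{lem:solutions}.

By (i), we can fix $\rho$ with
\begin{equation}\label{eq:rho}
 \max\bigl(\Pi,\ \Lambda|P_{11}|/\Pi\bigr)<\rho<\Lambda\Pi .
\end{equation}

(ii) \emph{We have $|P_{21}|<\Pi$.} Take a nonzero solution of
\eqref{E1}. By \eqref{Sb},
\[
 \rho|u|\leq\max(|P_{11}s_1|,\Pi|s_2|),
\]
so $|u|\leq\max(|s_1|,|s_2|)$. Then \eqref{Sa} gives
$\Lambda|s_2|\leq|s_1|$, and in particular $s_1\neq0$. The terms of
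\eqref{Sc} other than $P_{21}s_1$ satisfy
\begin{gather*}
 |Y_2X_2s_2|\leq\frac\rho\Lambda|s_1|,\qquad
 |P_{22}s_2|\leq\frac\Pi\Lambda|s_1|,\\
 |bu|\leq\max\Bigl(\frac{\Lambda|P_{11}|}\rho,\frac\Pi\rho\Bigr)|s_1|.
\end{gather*}
By \eqref{eq:rho}, each is smaller than $\Pi|s_1|$. This proves (ii).

\smallskip
(iii) \emph{We have $|P_{12}|<\Pi$.} Take a nonzero solution of
\eqref{E2}. Equations \eqref{Sa} and \eqref{Sc} give
\[
 \rho|s_1|\leq\max(|u|,\Lambda|s_2|),\qquad
 \Lambda|u|\leq\max(\rho|s_2|,\Pi|s_1|).
\]
Substituting the first inequality into the second, and using $\Pi<\rho$
and $\Lambda>1$, we get
\[
 |u|\leq\max(\rho/\Lambda,\ \Pi/\rho)\,|s_2|.
\]
Hence $s_2\neq0$ and $|u|<\Pi|s_2|$. The first inequality and
\eqref{eq:rho} now give $|P_{11}s_1|<\Pi|s_2|$. So (iii) follows from
\eqref{Sb}.

\smallskip
(iv) \emph{The contradiction.} If $\Pi=1$, then (i)--(iii) give
$|\det P|<1$. Hence $\Pi>1$. Since $\tr P$ is integral, (ii) and (iii)
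imply $|P_{11}|=|P_{22}|=\Pi$. By \eqref{eq:PQ}, the off-diagonal entries
of $Q$ are smaller than $|Q|$. As $\tr Q$ is integral, $|Q_{22}|=|Q|$.
Using \eqref{eq:PQ} once more, we obtain
\[
 |ab+P_{22}|=|Q|\geq\max(\Lambda^2,\Pi).
\]
Take a nonzero solution of \eqref{E0}. Multiply \eqref{Sc} by $a$ and use
\eqref{Sa} in its last term. This gives
\[
 (ab+P_{22})u=-aY_2X_2s_2-aP_{21}s_1+P_{22}X_1s_1 .
\]
Since $\Lambda|s_2|\leq\max(|u|,|s_1|)$, it follows that
$|Q|\,|u|\leq\Lambda\Pi|s_1|$. Therefore
\[
 |u|\leq\min(\Lambda,\ \Pi/\Lambda)\,|s_1| .
\]
By \eqref{Sa} we get $|s_2|\leq|s_1|$, so $s_1\neq0$. In \eqref{Sb} the
term $P_{11}s_1$ has absolute value $\Pi|s_1|$, while the other two terms
are strictly smaller. This is impossible.

\smallskip\noindent
\emph{3. Integrality of $P$ and $Q$.}
We now have a basis in which $\Gamma$ and $\bar\Gamma$ are integral. By
\eqref{eq:curv}, so is $P-Q$. These properties survive any change of
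basis that is integral together with its inverse. We may thus assume
that a nonzero solution of \eqref{E0} is a multiple of $e_1$. Put
\[
 \kappa=\max(|\Gamma_{21}|,|\bar\Gamma_{21}|)\leq1 .
\]
The two components of \eqref{E0} show that $|P_{11}|\leq1$ and
$|P_{21}|\leq\kappa$. The trace gives $|P_{22}|\leq1$. Only $P_{12}$
remains to be controlled.

If $\kappa=0$, it suffices to multiply $e_2$ by a high power of $\delta$.
Otherwise multiply $e_2$ by an element of absolute value $\kappa$. All
the integrality statements above still hold, and now $\kappa=1$. Since
$P-Q$ is integral, the reflection allows us to assume $|\Gamma_{21}|=1$.

Suppose that $|P_{12}|>1$, and choose $1<\rho<|P_{12}|$. Let $s$ be a
nonzero solution of \eqref{E1}, and put $\sigma=\max(|s_1|,|s_2|)$. Both
coordinates of $Ds$ are $O(\sigma)$. The first component of \eqref{E1}
gives $|P_{12}s_2|\leq\rho\sigma$, so $|s_2|<\sigma=|s_1|$. Consequently
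the second coordinate of $Ds$ has absolute value
$|\Gamma_{21}s_1|=\sigma$. In the second component of \eqref{E1}, the
term containing $x\delta$ then has absolute value $\rho\sigma$, whereas
all other terms are $O(\sigma)$. This contradiction shows that $P$, and
with it $Q$, is integral.
\end{proof}

\section{Rigidity in the Irreducible Case}\label{sec:irr}

Let $\varphi:\Sp\to G(2,n)$ be an irreducible conformal minimal immersion
of constant curvature. Let $\psi$ be its unfolding and $z$ a spherical
coordinate.

\begin{lemma}[Homogeneity of the central bundle]\label{lem:central}
There is an orthogonal splitting $\psi=\ell\oplus\ell'$ into lines on
which $P$ and $Q$ act by constants. The rotation action of $SU(2)$ lifts
to $\psi$ and preserves the metric, $\nabla$, and the splitting. Either
both lines are parallel, or $\deg\ell'=\deg\ell+2$.
\end{lemma}

\begin{proof}
Extend $P$ and $Q$ by zero on $\psi^\perp$. With $\pi=\pi_\psi$, they
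become
\[
 P=\delta^2\pi(\partial\pi)(\bar\partial\pi)\pi,\qquad
 Q=\delta^2\pi(\bar\partial\pi)(\partial\pi)\pi .
\]
By Corollary~\ref{cor:round}, these matrices have entries in
$\mathcal A$. So do $[D,P]=\delta\pi(\partial P)\pi$, $[\bar D,P]$,
$[D,Q]$, and $[\bar D,Q]$. All six are bounded on $\C$, because $P$ and
$Q$ are smooth on the sphere and $\delta\partial$ has constant length in
the round metric.

The traces of $P$ and $Q$ are constant, since $E_{-1}$ and $E_0$ are
round. Their determinants on $\psi$ are bounded elements of
$\mathcal A$, and they are nonzero by irreducibility. By
Lemma~\ref{lem:round}(4), the hypotheses of
Proposition~\ref{prop:poles} hold. In the resulting basis all six
endomorphisms are integral. Applying Lemma~\ref{lem:round}(4) again, we
conclude that
\begin{equation}\label{eq:traces}
 \text{the trace of every product of these six endomorphisms is constant.}
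\end{equation}
In particular $P$ and $Q$ have constant eigenvalues.

Suppose first that one of them is not scalar, and let $\ell,\ell'$ be its
eigenlines. The projections onto $\ell$ and $\ell'$ are polynomials in
that endomorphism with constant coefficients. Let
\[
 \beta:\ell\otimes T^{1,0}\Sp\to\ell',\qquad
 \beta':\ell'\otimes T^{1,0}\Sp\to\ell
\]
be the off-diagonal parts of $\nabla^{1,0}$. By \eqref{eq:traces}, the
diagonal entries of $P$ and $Q$ are constant. Their off-diagonal entries,
as well as $\beta$ and $\beta'$, have constant length.

A nowhere-vanishing homomorphism of line bundles forces equality of
degrees. So $\deg\ell'-\deg\ell$ equals $2$ if $\beta\neq0$, equals $-2$
if $\beta'\neq0$, and equals $0$ if $P$ or $Q$ is not diagonal. In the
last case $\beta=\beta'=0$, so the curvature $P-Q$ is diagonal. One of
$P,Q$ is diagonal by construction, so both are, a contradiction. Thus
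$P$ and $Q$ are diagonal, and after relabelling we have $\beta'=0$.

The vanishing of the off-diagonal curvature now says that $\beta$ is
holomorphic. Having constant length, $\beta$ is parallel. The diagonal
part of the curvature shows that $\ell$ and $\ell'$ have curvature forms
that are constant multiples of the area form. They are therefore the
standard homogeneous line bundles with connection. The group $SU(2)$
fixes the parallel section $\beta$, since it has no nontrivial
characters. Hence it preserves $\nabla$.

If $P$ and $Q$ are both scalar, then $\operatorname{End}\psi$ is flat and
hence trivial. So $\psi$ is an orthogonal sum of two parallel lines, and
the preceding paragraph applies with $\beta=0$.
\end{proof}

\begin{lemma}[Propagation of symmetry]\label{lem:propagate}
Let $G$ be $SU(2)$ or $SU(2)\times U(1)$. Suppose that $G$ acts on $\psi$,
covering the rotations and preserving the metric, $\nabla$, $P$, and $Q$.
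Then the action comes from a unitary representation on $\C^N$ for which
every $\psi_\alpha$ is equivariant. Moreover, $\psi_\alpha$ is an
equivariant quotient of $\psi\otimes(T^{1,0}\Sp)^{\alpha}$.
\end{lemma}

\begin{proof}
Define $P_\alpha$ and $Q_\alpha$ on $\psi_\alpha$ in the same way as $P$
and $Q$. Suppose that, for some $\alpha\geq0$, the group acts on
$\psi_\alpha$ and preserves its metric, its connection, and $Q_\alpha$.
By transitivity, $Q_\alpha$ has constant rank. So $A'$ induces a
holomorphic isomorphism
\[
 (\psi_\alpha/\ker Q_\alpha)\otimes T^{1,0}\Sp\longrightarrow\psi_{\alpha+1},
\]
under which the metric of $\psi_{\alpha+1}$ is given by $Q_\alpha$.
Transport the action by this isomorphism. It preserves the metric and
the holomorphic structure of $\psi_{\alpha+1}$, hence also its connection
and curvature. It commutes with $A'$, so it preserves $P_{\alpha+1}$ and
\[
 Q_{\alpha+1}=P_{\alpha+1}-\delta^2[\nabla_z,\nabla_{\bar z}].
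\]
This completes the induction. For negative $\alpha$ we use $A''$ and
$P_\alpha$. The action on $\bigoplus\psi_\alpha$ preserves the flat
connection, so it acts on the space $\C^N$ of parallel sections.
\end{proof}

\begin{theorem}[Irreducible unfoldings]\label{thm:irr}
We have $\C^N=\cH_m\oplus\cH_{m'}$, and one of the following holds.
\begin{enumerate}
\item $\psi=[V_i^{(m)}]\oplus[V_j^{(m')}]$.
\item $\psi$ is the map of type {\rm(II)}, with $U,U'$ the inclusions.
Each $W_\nu$ lies in a sum $\psi_{\alpha-1}\oplus\psi_\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\nu,\nu'$ be the weights of $\ell,\ell'$. By
Lemma~\ref{lem:propagate}, the weights of $\psi_\alpha$, counted with
multiplicity, are among $\nu-2\alpha$ and $\nu'-2\alpha$. Hence the
weights $0$ and $1$ together have multiplicity at most two in $\C^N$.
This multiplicity is the number of irreducible summands.

If $\ell$ and $\ell'$ are parallel, let $U(1)$ act by scalars on $\ell$
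and trivially on $\ell'$. By Lemma~\ref{lem:propagate}, the two lines lie
in different eigenspaces of $U(1)$ on $\C^N$. These eigenspaces are
orthogonal $SU(2)$-modules, so they are the two irreducible summands. An
equivariant line in $\cH_m$ is a Veronese line, and (1) follows.

Otherwise $\nu'=\nu-2$, and
$W_{\nu-2\alpha}\subset\psi_{\alpha-1}\oplus\psi_\alpha$ for all
$\alpha$. Since $\psi_{-1}$ and $\psi_1$ have rank two, so do $W_\nu$ and
$W_{\nu-2}$. Thus $\C^N=\cH_m\oplus\cH_{m'}$ and
$W_\nu=\spn(V_i^{(m)},V_j^{(m')})$, with $i<m$ and $j<m'$. The
equivariant line $W_\nu\cap\psi_{-1}=W_\nu\ominus\ell$ is spanned by a
constant combination
\[
 c\,V_i^{(m)}+c'\,V_j^{(m')} .
\]
Its derivative lies in $E_0$. By \eqref{eq:veronese}, the
$W_{\nu-2}$-component of that derivative is
$c\,V_{i+1}^{(m)}+c'\,V_{j+1}^{(m')}$. This nonzero vector therefore spans
$E_0\cap W_{\nu-2}=\ell'$.

If $m=m'$, a unitary change of the decomposition makes $c'=0$. Whenever
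$cc'=0$, the map has the form (1). In the remaining case, a change of
phase on $\cH_{m'}$ makes $t=c'/c$ positive, and we obtain (2).
\end{proof}

\section{The Reducible Case}\label{sec:red}

Let $\pi_{>i}$ be the orthogonal projection of $\cH_m$ onto
$\spn(V_{i+1},\dots,V_m)$. The reducible case rests on one exact pole
order.

\begin{lemma}[Pole order of a projected jet]\label{lem:jet}
Let $0\leq i<L\leq m$, and let $c_{i+1},\dots,c_L\in\C[z]$ with
$c_L\neq0$. Then $h=\pi_{>i}\sum_lc_l\,\partial^lV_0$ satisfies
$\ord\norm h^2\geq m-2L$, with equality when $2L>m$.
\end{lemma}

\begin{proof}
Induction from \eqref{eq:veronese} gives
\begin{equation}\label{eq:jet}
 \partial^lV_0=\sum_{p=0}^l\binom lp\frac{(m-p)!}{(m-l)!}
 \Bigl(\frac{\bar z}\delta\Bigr)^{l-p}V_p .
\end{equation}
Consequently
\begin{equation}\label{eq:kernel}
 \langle\pi_{>i}\partial^lV_0,\pi_{>i}\partial^{l'}V_0\rangle
 =\delta^{m-l-l'}k_{ll'}(z,\bar z),
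\end{equation}
where $k_{ll'}$ is a polynomial of degree at most $l'-i-1$ in $z$. This
proves the inequality.

Nonzero polynomials in one variable have order zero. For the equality it
is therefore enough to show that $k_{LL}$ does not vanish on $zw=-1$.
There $k_{LL}$ is a nonzero multiple of
\[
 \sum_{p=i+1}^L(-1)^pt_p,\qquad t_p=\frac{(m-p)!}{p!\,((L-p)!)^2}.
\]
The same calculation without the projection applies to the polynomial
$\norm{\partial^LV_0}^2$. When $2L>m$, it shows that
$\sum_{p=0}^L(-1)^pt_p=0$.

The ratio
\[
 \frac{t_{p+1}}{t_p}=\frac{(L-p)^2}{(p+1)(m-p)}
\]
is strictly decreasing in $p$. Hence $t_{i+1}>\dots>t_L$ or
$t_0<\dots<t_{i+1}$. A nonempty alternating sum of strictly monotone
positive numbers is nonzero. So one of the sums over $p>i$ and over
$p\leq i$ is nonzero. As they add up to zero, both are nonzero.
\end{proof}

\begin{theorem}[Reducible unfoldings]\label{thm:red}
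Let $\psi$ be the unfolding of a constant-curvature conformal minimal
immersion into $G(2,n)$, with $\operatorname{rank}\psi_{-1}=1$. Then
there are a subspace $\cH_m\subset\C^N$ and an index $i\geq1$ with
$\psi_{-i}=[V_0^{(m)}]$ and $\psi_{-1}=[V_{i-1}^{(m)}]$. Moreover, one of
the following holds.
\begin{enumerate}
\item $\C^N=\cH_m\oplus\cH_d$ and $\psi=[V_i^{(m)}]\oplus[V_0^{(d)}]$.
\item $\psi=[V_i^{(m)}]\oplus[V_{i+1}^{(m)}]$.
\item $\psi$ is of type {\rm(IV)}, with $U$ the inclusion and
$v\perp\cH_m$.
\end{enumerate}
\end{theorem}

\begin{proof}
The nonzero negative Gauss bundles are lines
$\psi_{-i},\dots,\psi_{-1}$. The first is a holomorphic curve, and $A'$
is nonzero on each of them. So they are the first $i$ Frenet lines of
that curve, and the next Frenet line lies in $\psi$. The osculating
bundle $E_{-1}$ is round by Corollary~\ref{cor:round}. By
Lemma~\ref{lem:round}(2), the curve is $[V_0^{(m)}]$ in a subspace
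$\cH_m$, with $m\geq i$. Thus $E_{-1}=F_{i-1}$ and $F_i\subset E_0$.

Complete $V_0,\dots,\partial^iV_0$ to a polynomial frame of $E_0$ over
$\C$. Since $V_0,\dots,\partial^mV_0$ is a polynomial frame of $\cH_m$,
the added vector may be taken to be
\[
 \sum_{l=i+1}^mc_l\,\partial^lV_0+v,
\]
with polynomials $c_l$ and a polynomial vector $v\perp\cH_m$. Put
$h=\pi_{>i}\sum_lc_l\,\partial^lV_0$. Then $\psi=[V_i]\oplus[h+v]$. Both
$E_0$ and $F_i$ are round, so after scaling
\[
 \norm h^2+\norm v^2=\tau_{E_0}/\tau_{F_i}=\delta^d
\]
for an integer $d$. If $h=0$, Lemma~\ref{lem:round}(2) gives (1). Assume
$h\neq0$, and let $L$ be the largest index with $c_L\neq0$.

If $d\geq0$, then $\norm h^2$ is a polynomial. Lemma~\ref{lem:jet} forces
$2L\leq m$, which is (3).

If $d<0$, the polynomial $v$ tends to zero at infinity, so $v=0$.
Lemma~\ref{lem:jet} then gives $2L>m$ and $d=m-2L$. The $V_L$-component
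of $h$ is $c_LV_L$, and its squared norm is at most $\delta^d$. By
\eqref{eq:veronese}, $c_L$ is a nonzero constant. If $L\geq i+2$, then by
\eqref{eq:jet} the $V_{L-1}$-component of $h$ is
\[
 \bigl(c_{L-1}+L(m-L+1)\,c_L\,\bar z/\delta\bigr)V_{L-1}.
\]
The same bound would make $\delta c_{L-1}+L(m-L+1)c_L\bar z$ bounded on
$\C$. This polynomial is nonconstant, a contradiction. Hence $L=i+1$,
which is (2).
\end{proof}

\section{Gram Data, Converse, and Curvature Values}\label{sec:gram}

\subsection{Conclusion of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\varphi=T\psi$ as in Proposition~\ref{prop:unfold}. If $\varphi$
is irreducible, Theorem~\ref{thm:irr} describes $\psi$. Otherwise we may
reverse the orientation so that $\psi_{-1}$ is a line, and
Theorem~\ref{thm:red} applies. It remains to determine $T$ from
\eqref{eq:B} and to prove the converse.

\smallskip\noindent\emph{1. Sums of two Veronese lines.}
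Let $\psi=[V_i^{(m)}]\oplus[V_j^{(m')}]$ in $\cH_m\oplus\cH_{m'}$, and
write $T=(U,U')$. Here
$\psi_\alpha=\spn(V_{i+\alpha}^{(m)},V_{j+\alpha}^{(m')})$. By
Lemma~\ref{lem:weight}, condition \eqref{eq:B} is equivalent to
$U^*U=I$, $U'^*U'=I$, and
\[
 U'^*U\in\Hom_{\leq|\omega|-2}\qquad
 \text{for }\omega=\mu'-\mu,\ \mu'-\mu\pm2 .
\]
The last requirement is $U'^*U\in\Hom_{\leq|\mu-\mu'|-4}$. When
$|\mu-\mu'|\leq1$, both formulations mean $U'^*U=0$. So $\varphi$ is of
type (I).

\smallskip\noindent\emph{2. Coupled pairs.}
In case (2) of Theorem~\ref{thm:irr}, condition \eqref{eq:B} gives
$B(W_\nu,W_\nu)=0$ for all $\nu$. Apply Lemma~\ref{lem:weight} with
$\omega=0$ to the four blocks of $T^*T-I$. They all vanish, so $\varphi$
is of type (II).

\smallskip\noindent\emph{3. The other reducible maps.}
In cases (2) and (3) of Theorem~\ref{thm:red}, we have $B(V_0,V_0)=0$.
Comparison of coefficients shows that $U=T|_{\cH_m}$ is isometric. In
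case (2), $\varphi$ is therefore of type (III).

In case (3), the identity $B(\psi,\psi_{-1})=0$ gives $B(v,V_{i-1})=0$.
As $v$ is holomorphic,
$\bar\partial B(v,V_p)=B(v,\partial V_p)$. Hence
\begin{equation}\label{eq:vperp}
 B(v,V_p)=0\qquad(p\geq i-1).
\end{equation}
Now $B(h+v,h+v)=0$ reduces to $B(v,v)=0$. Thus $Tv\perp f_{i-1}$ and
$\norm{Tv}=\norm v$. So $\varphi$ is of type (IV), with $Uh$ and $Tv$ in
place of $h$ and $v$.

\smallskip\noindent\emph{4. The converse.}
For each type we give round holomorphic bundles $E_{-1}\subset E_0$ with
$\partial E_{-1}\subset E_0$, and a map $T$ as in Lemma~\ref{lem:fold}
that carries $\psi=E_0\ominus E_{-1}$ to $\varphi$. By
Lemma~\ref{lem:seq}(3) and \eqref{eq:metric}, $\varphi$ is then harmonic,
and its metric is $\delta^{-2}|dz|^2$ times the sum of the exponents of
$\tau_{E_{-1}}$ and $\tau_{E_0}$. Let $F'_p$ denote the osculating
bundles in $\cH_{m'}$.

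For (I), take $E_{-1}=F_{i-1}\oplus F'_{j-1}$ and $E_0=F_i\oplus F'_j$.
The condition on $T=(U,U')$ was checked in step 1. For (III), take
$E_{-1}=F_{i-1}$, $E_0=F_{i+1}$, and $T=U$.

For (II), the map $T=(U,U')$ is isometric. Put
$\xi_\alpha=V_{i+\alpha}^{(m)}+tV_{j+\alpha}^{(m')}$ and
\[
 E_{-1}=F_{i-1}\oplus F'_{j-1}\oplus[\xi_0],\qquad
 E_0=F_i\oplus F'_j\oplus[\xi_1].
\]
These bundles are holomorphic because $V_p\equiv\partial^pV_0$ modulo
$F_{p-1}$. Formula \eqref{eq:veronese} gives
$\partial E_{-1}\subset E_0$, and shows that $\norm{\xi_0}^2$ and
$\norm{\xi_1}^2$ are constant multiples of $\delta^\mu$ and
$\delta^{\mu-2}$. The sum of the exponents is
\[
 r(m,i)+r(m',j)+2\mu-2=r(m,i+1)+r(m',j).
\]

For (IV), work in the external sum $\cH_m\oplus\C^n$ with $T=(U,I)$.
Regard $h$ as lying in the first summand and $v$ in the second. Take
$E_{-1}=F_{i-1}$ and $E_0=F_i\oplus[h+v]$. The exponents add up to
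$r(m,i)+d$. The form $B$ vanishes on each summand, and
\begin{gather*}
 \psi_{-1}=[V_{i-1}],\qquad\psi\subset\spn(V_i,\dots,V_m,v),\\
 \psi_1\subset\spn(V_i,\dots,V_m,v,\partial v).
\end{gather*}
The argument for \eqref{eq:vperp} gives $v\perp f_p$ for $p\geq i-1$.
Applying $\partial$ gives $\partial v\perp f_p$ for $p\geq i$. So
Lemma~\ref{lem:fold} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:irr}]
By Lemmas~\ref{lem:central} and~\ref{lem:propagate}, every $\psi_\alpha$
is equivariant. Its metric is therefore a constant multiple of the round
one, and its second fundamental forms have constant rank. The same holds
for $\varphi_\alpha$ by Proposition~\ref{prop:unfold}. If $\varphi$ is
strongly isotropic, then $T$ is an isometric embedding and $\varphi$ is
homogeneous. For type (II) the map $T$ is always isometric, so in the
remaining case $\varphi$ is of type (I).
\end{proof}

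\subsection{The least curvature}

\begin{proof}[Proof of Corollary~\ref{cor:least}]
We use $2r(m,i)=(m+1)^2-1-\mu^2$ and $m,m'\leq n-1$. We first show that
$4/K<n^2-6$ unless $\varphi$ is of type (I) with $U'^*U\neq0$.

If $\varphi$ is $\pm$holomorphic, its Pl\"ucker curve is a Veronese curve
of degree $4/K$, by Lemma~\ref{lem:round}. Hence $4/K\leq\binom n2-1$.
For type (II), and for type (I) with $U'^*U=0$, we have $m+m'+2\leq n$
and so $4/K\leq n^2/2$. The same bound holds for type (III), since
$\lambda(m,p)\leq n^2/4$.

For type (IV), regard $\norm h^2$ as a kernel in $(z,w)$. By
\eqref{eq:kernel}, its dependence on $z$ involves only the functions
$c_l(z)z^p$ with $0\leq p<m-l-i$. Its rank is therefore at most
\[
 \sum_{i<l\leq m/2}(m-l-i)\leq\tfrac12\mu(\mu-1).
\]
The kernel $\norm v^2$ has rank at most $n$, and $\delta^d$ has rank
$d+1$. Thus $d\leq n-1+\mu(\mu-1)/2$. Since $\mu\geq2$,
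\[
 4/K=r(m,i)+d\leq\tfrac12(n^2-1)+n-2 .
\]
All these bounds are smaller than $n^2-6$ for $n\geq4$.

For type (I) with $U'^*U\neq0$, we have $|\mu-\mu'|\geq4$ and
\[
 4/K=\tfrac12\bigl((m+1)^2+(m'+1)^2-\mu^2-\mu'^2\bigr)-1 .
\]
As $\mu^2+\mu'^2\geq8$, this is less than $n^2-6$ unless $m=m'=n-1$. In
that case $\mu\equiv\mu'\equiv n-1\pmod2$. The minimum of $\mu^2+\mu'^2$
is $8$ for odd $n$ and $10$ for even $n$, which gives the stated bounds.
It is attained exactly when $|\mu-\mu'|=4$ and $|\mu+\mu'|\leq2$. Then
the unitary map $U'^*U$ lies in $\Hom_{\leq0}$ and is scalar. This gives
the stated extremal maps.
\end{proof}

\subsection{Comparison with known classifications}

\begin{proof}[Proof of Corollary~\ref{cor:five}]
Type (II) requires $n\geq6$. Type (III) gives $6$ and $10$. In type (IV)
we must have $m=4$ and $i=1$. Then $v\perp f_0$ forces $v=0$, so
$\norm h^2=24|c_2|^2=\delta^d$. Hence $d=0$ and $4/K=10$.

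Type (I) with $U'^*U=0$ has $m+m'\leq3$, and its non-$\pm$holomorphic
members give exactly $2,3,4,5,7$. Suppose that $R=U'^*U\neq0$ and
$m\geq m'$. Then
\[
 m-m'+4\leq|\mu-\mu'|\leq m+m',
\]
so $m'\geq2$. For $m=m'=2,3,4$, the possible values are $4$; $6,10$; and
$8,14,16,20$. All occur with $U'=U$. For $m>m'$ and $|\mu-\mu'|=m+m'$, the
value is $m+m'\in\{5,6,7\}$, which is already in the list.

The only remaining case is $(m,m')=(4,3)$ with $|\mu-\mu'|=5$, where
$R\in\Hom_{\leq1}$. Here $U$ is unitary, so $R^*:\cH_3\to\cH_4$ is
isometric. But up to rotation and scaling, $R^*$ is multiplication by a
coordinate on binary forms. Its singular values
$\sqrt{p/4}$, $1\leq p\leq4$, are distinct. This case does not occur.
\end{proof}

For $n=4$ the same enumeration gives $4/K=2,4,6,10$, in agreement with
\cite{LY}.

Suppose next that $\varphi$ is irreducible, is not strongly isotropic,
and is invariant under an antiunitary map $J$ with $J^2=\pm I$. It is of
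type (I) with $U'^*U\neq0$, so $\mu\neq\mu'$. The lines $[f_i]$ and
$[g_j]$ are then the eigenlines of $Q-P$, with eigenvalues $\mu$ and
$\mu'$. Since $J$ interchanges $P$ and $Q$, it interchanges these lines.
Hence
\[
 \varphi=[f_i]\oplus[Jf_i],\qquad K=\frac2{(2i+1)m-2i^2}.
\]
This recovers the Veronese representation of \cite{JJ1} and the
irreducible case of \cite{JJ2}.

\section{Examples and the Limits of Rigidity}\label{sec:limits}

\begin{example}[Nonhomogeneous reducible spheres]
Let $1\leq i\leq m/2-1$ and $d\geq m-2i-2$. For a nonzero polynomial $c$
of degree at most $d-(m-2i-2)$, put $h=cf_{i+1}$. If $c$ is small, the
coefficient matrix of $\delta^d-\norm h^2$ is positive definite. So it is
the squared norm of a polynomial vector $v$ in an orthogonal copy of
$\C^{d+1}$, and we obtain a map of type (IV).

For a smaller target, take $m=4$ and a constant unit vector $\epsilon$
orthogonal to $U\cH_4$. Then
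\[
 \varphi=[f_1]\oplus\bigl[f_2/\sqrt{24}+z\epsilon\bigr]:\Sp\to G(2,6)
\]
is of type (IV), with $K=4/11$. Its form $A'$ has generic rank two and
has rank one at $z=0$, so $\varphi$ is not homogeneous.
\end{example}

Let $\mathbb H^3$ be the hyperbolic space of positive Hermitian
$2\times2$ matrices of determinant one. A map on $\Sp\subset\mathbb R^3$
is called polynomial if its entries are restrictions of polynomials.

\begin{proposition}[Flexibility of holomorphic spheres]\label{prop:flex}
Polynomial maps $H:\Sp\to\mathbb H^3$ are uniformly dense among
continuous maps. For each polynomial $H$ and all large $d$, there is a
holomorphic sphere in $G(2,2d+2)$, of constant curvature $2/d$, that has
a polynomial frame $Z$ of degree $d$ with $Z^*Z=\delta^dH$. The
parametrized sphere determines $H$ up to $H\mapsto g^*Hg$ with constant
$g\in SL_2(\C)$.
\end{proposition}

\begin{proof}
A continuous map into $\mathbb H^3$ can be written as $g^*g$, where
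$g:\Sp\to SL_2(\C)$ is continuous and triangular with positive diagonal.
By Whitehead's identity for $\operatorname{diag}(t,t^{-1})$, the map $g$
is a finite product of unipotent triangular matrices with continuous
entries. Approximating their off-diagonal entries by polynomials proves
the density.

The existence of $Z$ is a case of the positivity theorem of Catlin and
D'Angelo \cite{CD}; we include a short proof. With $dA$ the normalized
area measure, define
\[
 \mathcal B_dS(z)=(d+1)\int
 \frac{|1+z\bar\zeta|^{2d}}{\delta(z)^d\delta(\zeta)^d}\,S(\zeta)\,dA(\zeta).
\]
This approximate identity commutes with rotations. It thus acts on each
space of spherical harmonics by a scalar that tends to $1$. For large
$d$ we get $H=\mathcal B_dS_d$, where $S_d\to H$ uniformly, and $S_d$ is
then positive. Hence $\delta^dH=Z^*Z$ for
\[
 Z(z)=\sqrt{d+1}\,(1+z\bar\zeta)^d\,\delta(\zeta)^{-d/2}S_d(\zeta)^{1/2}.
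\]
The columns of $Z$ are polynomials in $z$ of degree $d$ with values in
$L^2(\Sp,\C^2)$. Their coefficients span at most $2d+2$ dimensions. Since
$\det Z^*Z=\delta^{2d}$, the curvature is $2/d$. Finally, $z^{-d}Z$ has
rank two at infinity. So the bundle is $\mathcal O(-d)^{\oplus2}$, and
its frame $Z$ is unique up to a constant matrix.
\end{proof}

\begin{proposition}[Failure of rigidity in higher rank]\label{prop:rank3}
For every $k\geq3$ there is a constant-curvature conformal minimal
immersion $\psi:\Sp\to G(k,5k+6)$ whose forms $A'$ and $A''$ both have
generic rank $k$, and whose Gauss bundle $\psi_1$ is an immersion of
nonconstant curvature.
\end{proposition}

\begin{proof}
Work in $\cH_4\oplus\cH_6\oplus\cH_8\oplus\cH_4^{\oplus(k-3)}$, where
$W_\nu$ has rank $k$ for $\nu=0,\pm2,\pm4$. The middle vectors
$V_p^{(2p)}$ have constant norm. In the first three summands, put
\[
 y_{p,\alpha}=V_{p+\alpha}^{(2p)}/\norm{V_p^{(2p)}}\quad(p=2,3,4),\qquad
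 \xi_\alpha=2\,y_{2,\alpha}+\sqrt7\,z\,y_{3,\alpha}+\sqrt3\,y_{4,\alpha}.
\]
By \eqref{eq:veronese},
\[
 \norm{\xi_0}^2=7\delta,\qquad\norm{\xi_1}^2=84\,\delta^{-1},\qquad
 \norm{\xi_2}^2=168\,(7+5z\bar z)\,\delta^{-4}.
\]
For $\alpha=0,1,2$, define
\[
 E_{\alpha-1}=[\xi_\alpha]\oplus\bigoplus_{\nu>-2\alpha}W_\nu .
\]
As for type (II), these bundles are holomorphic. Since
$\partial\xi_\alpha\equiv\xi_{\alpha+1}$ modulo $W_{-2\alpha}$, we have
generically
\[
 E_{-1}+\partial E_{-1}=E_0,\qquad E_0+\partial E_0=E_1,
\]
and the rank increases by $k$ at each step. The displayed norms show that
$E_{-1}$ and $E_0$ are round and that $E_1$ is not.

So $\psi=E_0\ominus E_{-1}$ is a minimal immersion of constant curvature,
both of its forms have generic rank $k$, and $\psi_1=E_1\ominus E_0$. By
\eqref{eq:metric}, $\psi_1$ is an immersion. If it had constant
curvature, Lemma~\ref{lem:round}(1) would make $E_0$ and $E_1$ round in a
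common coordinate. That coordinate would be spherical for the metric of
$E_0$, and so would differ from $z$ by a rotation. Then $E_1$ would be
round in $z$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BO} S.~Bando and Y.~Ohnita, \emph{Minimal 2-spheres with
constant curvature in $P_n(\mathbb C)$}, J. Math. Soc. Japan \textbf{39}
(1987), 477--487.

\bibitem{BJRW} J.~Bolton, G.~R. Jensen, M.~Rigoli, and L.~M. Woodward,
\emph{On conformal minimal immersions of $S^2$ into $\mathbb{CP}^n$},
Math. Ann. \textbf{279} (1988), 599--620.

\bibitem{BW} F.~E. Burstall and J.~C. Wood, \emph{The construction of
harmonic maps into complex Grassmannians}, J. Differential Geom.
\textbf{23} (1986), 255--297.

\bibitem{CD} D.~W. Catlin and J.~P. D'Angelo, \emph{Positivity conditions
for bihomogeneous polynomials}, Math. Res. Lett. \textbf{4} (1997),
555--567.

\bibitem{CXX} Q.-S. Chi, Z.~Xie, and Y.~Xu, \emph{Structure of minimal
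2-spheres of constant curvature in the complex hyperquadric}, Adv. Math.
\textbf{391} (2021); arXiv:1903.11641.

\bibitem{CZ} Q.-S. Chi and Y.~Zheng, \emph{Rigidity of pseudo-holomorphic
curves of constant curvature in Grassmann manifolds}, Trans. Amer. Math.
Soc. \textbf{313} (1989), 393--406.

\bibitem{DHZ} L.~Delisle, V.~Hussin, and W.~J. Zakrzewski, \emph{Constant
curvature solutions of Grassmannian sigma models: (2) Non-holomorphic
solutions}, J. Geom. Phys. \textbf{71} (2013), 1--10.

\bibitem{dCW} M.~P. do Carmo and N.~R. Wallach, \emph{Minimal immersions
of spheres into spheres}, Ann. of Math. \textbf{93} (1971), 43--62.

\bibitem{EW} S.~Erdem and J.~C. Wood, \emph{On the construction of
harmonic maps into a Grassmannian}, J. London Math. Soc. \textbf{28}
(1983), 161--174.

\bibitem{JJ3} X.~Jiao and Z.~Jie, \emph{Strongly isotropic minimal
two-spheres of constant curvature in complex hyperquadrics and
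quaternionic projective spaces}, arXiv:2612.03726.

\bibitem{JX} X.~Jiao and Y.~Xu, \emph{On non-$\pm$holomorphic conformal
minimal two-spheres in a complex Grassmannian $G(2,5)$ with constant
curvature}, Differential Geom. Appl. \textbf{59} (2018).

\bibitem{JJ1} Z.~Jie and X.~Jiao, \emph{Veronese classification of
constant-curvature minimal two-spheres in complex hyperquadrics},
arXiv:2611.34191.

\bibitem{JJ2} Z.~Jie and X.~Jiao, \emph{Veronese classification of
constant-curvature minimal two-spheres in quaternionic projective
spaces}, arXiv:2612.00851.

\bibitem{LY} Z.-Q. Li and Z.-H. Yu, \emph{Constant curved minimal
2-spheres in $G(2,4)$}, Manuscripta Math. \textbf{100} (1999), 305--316.

\bibitem{N} Y.~Nagatomo, \emph{Harmonic maps into Grassmannian
manifolds}, arXiv:1408.1504.

\bibitem{PX} C.~Peng and X.~Xu, \emph{Classification of minimal
homogeneous two-spheres in the complex Grassmann manifold $G(2,n)$},
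J. Math. Pures Appl. \textbf{103} (2015), 374--399.

\bibitem{W} J.~G. Wolfson, \emph{Harmonic sequences and harmonic maps of
surfaces into complex Grassmann manifolds}, J. Differential Geom.
\textbf{27} (1988), 161--178.

\end{thebibliography}

\end{document}
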